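\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}{Conjecture}

\def\GG{{\mathcal G}}
\def\KK{{\mathcal K}}
\begin{document}
\title{Disjoint perfect matchings in highly connected regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Ma, Mattiolo, Steffen and Wolf that for all
$r\ge 2\ell\ge 4$, some $2\ell$-edge-connected $r$-graph has no $\ell$
pairwise disjoint perfect matchings. We also obtain, for every $r\ge3$
other than $5$, an $r$-connected $r$-regular graph of even order with
no $\lceil r/2\rceil$ pairwise disjoint perfect matchings. The
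previously known bounds for such graphs were within a constant of $r$.
\end{abstract}

\section{Introduction}
\label{sec-intro}

This paper concerns families of pairwise edge-disjoint perfect
matchings in regular graphs. Graphs may have parallel edges but no
loops. An {\em $r$-graph} is an $r$-regular graph in which at least
$r$ edges leave every vertex set of odd size. In particular, every
$r$-edge-connected $r$-regular graph of even order is an $r$-graph.
Every $r$-graph has a perfect matching~\cite{bib-seymour79}, but the
Petersen graph shows that there need not be two disjoint ones. To
measure how much edge-connectivity helps, let $m(t,r)$ be the largest
integer $k$ such that every $t$-edge-connected $r$-graph has $k$
pairwise disjoint perfect matchings. Ma, Mattiolo, Steffen and
Wolf~\cite{bib-ma24} proposed that this number is less than half of
the connectivity, whatever the degree:

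\begin{conjecture}[Ma, Mattiolo, Steffen and Wolf, 2024]
\label{conj}
If $\ell\ge 2$ and $r\ge 2\ell$, then $m(2\ell,r)\le\ell-1$.
\end{conjecture}

\noindent The case $\ell=2$ is a result of Rizzi~\cite{bib-rizzi99},
who constructed $4$-edge-connected $r$-graphs without two disjoint
perfect matchings for all $r\ge 4$. For larger $\ell$, the following
bound was obtained in~\cite{bib-ma24}.

\begin{theorem}[Ma, Mattiolo, Steffen and Wolf, 2024]
\label{thm-old}
If $\ell\ge 3$ and $r\ge 2\ell$, then $m(2\ell,r)\le 3\ell-6$.
\end{theorem}

The most studied case is that of the highest possible connectivity,
$t=r$, where Theorem~\ref{thm-old} becomes trivial for large $r$.
Examples of $r$-connected $r$-graphs that are not $r$-edge-colorable go
back to Meredith~\cite{bib-meredith73}.
Thomassen~\cite{bib-thomassen20} asked whether every
$r$-edge-connected $r$-graph nevertheless has $r-2$ pairwise disjoint
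perfect matchings, and conjectured that it has at least two when $r$
is large. Chen, Folz and Shan~\cite{bib-chen26} recently found $r-2$
such matchings in large dense $r$-graphs. In general the answer to the
question is negative. This was shown by Mattiolo and
Steffen~\cite{bib-mattiolo22} for $r$ divisible by four, and by Ma,
Mattiolo, Steffen and Wolf~\cite{bib-ma23} for the other even values:

\begin{theorem}
\label{thm-previous}
If $r\ge 4$ is even, then $m(r,r)\le r-3$.
\end{theorem}

Here we prove Conjecture~\ref{conj}. More precisely, we show that
$$m(t,r)\le\lceil t/2\rceil-1\qquad\mbox{whenever $r\ge t\ge 3$ and
$(t,r)\ne(5,5)$,}$$ and that the examples can be chosen simple and
$t$-vertex-connected (Theorem~\ref{thm-main}). For $t=r$, this gives
the first examples, to our knowledge, in which every family of disjoint
perfect matchings misses a constant fraction of the edges; in fact, it
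misses more than half of them. We do not decide Thomassen's conjecture
on two matchings, but we show that it is equivalent to a statement
about two adjacent edges (Corollary~\ref{cor-two}).

The method has a parallel in the work of Esperet, Kr\'al', \v{S}koda and
\v{S}krekovski~\cite{bib-esperet10} on counting perfect matchings in
cubic graphs. They record how the matchings use the edges at a single
vertex, and they follow this local information as graphs are glued
through vertices and as vertices are replaced by triangles. We do the
same with families of disjoint matchings. Our basic piece is $K_4$ with
multiple edges. Removing two opposite edges of $K_4$ leaves a bipartite
graph, which is the configuration that ties two edges together in the
analysis of edge deletions in~\cite{bib-esperet10}. We use it to pass
one set of edges to two different graphs at once.

Two of our ingredients are not new. Multigraphs based on the Petersen
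graph are the building blocks of the examples
in~\cite{bib-rizzi99,bib-mattiolo22,bib-ma23,bib-ma24}, and the passage
from one unusable edge to a graph with few disjoint matchings appears
in~\cite{bib-ma23}. What we add is a descent that links the two: a set
of edges at a vertex that cannot be used in full can be made smaller,
one edge at a time, with no loss of connectivity. In
Section~\ref{sect-petersen}, we find such a set of size
$\lceil t/2\rceil$. The descent is carried out in
Section~\ref{sect-glued}, where we also show that our bound is the best
one obtainable by gluing these pieces. Section~\ref{sect-simple}
removes the parallel edges and completes the proof.

\section{Notation}
\label{sect-defs}

For a set $X$ of vertices of a graph $G$, we write $\delta(X)$ for the
set of edges with exactly one end in $X$, and $d(X)$ for its size. We
abbreviate $\delta(\{v\})$ to $\delta(v)$. The set $X$ is {\em odd} or
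{\em even} according to the parity of $|X|$. If $M$ is a perfect
matching, then $|M\cap\delta(X)|$ has the parity of $|X|$. An $r$-graph
has even order, since no edge leaves its whole vertex set.

From now on, $r\ge t\ge 3$ are fixed integers, and $\GG$ is the class
of all $t$-edge-connected $r$-graphs. We put
$$\ell=\lceil t/2\rceil\qquad\mbox{and}\qquad s=r-\ell\;.$$
Since $3\le t\le r$, we have
\begin{equation}
2\le\ell\le s+1\qquad\mbox{and}\qquad s\ge\lfloor r/2\rfloor\;.
\label{eq-param}
\end{equation}
The role of $s$ is the following. If two vertices of an $r$-regular
graph are joined by $\mu$ edges, then $2(r-\mu)$ edges leave this pair,
and $2(r-\mu)\ge t$ if and only if $\mu\le s$.

A {\em $k$-packing} of $G$ is a family of $k$ pairwise disjoint perfect
matchings of $G$. It {\em covers} an edge if one of its members
contains that edge, and it covers a set of edges if it covers each of
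them. A $k$-packing covers exactly $k$ edges at every vertex. A set
$B\subseteq\delta(v)$, where $v$ is a vertex of $G$, is {\em
$k$-blocked} if no $k$-packing of $G$ covers $B$.

\subsection{Gluing of graphs}

Let $G$ and $H$ be disjoint $r$-regular graphs, let $u\in V(G)$ and
$v\in V(H)$, and fix a bijection between $\delta(u)$ and $\delta(v)$.
To {\em glue} $G$ and $H$ through $u$ and $v$ is to delete $u$ and $v$
and to replace each pair of corresponding edges by a single edge
joining their remaining ends. We identify the new edge with both of the
edges it replaces. The following fact is standard.

\begin{proposition}
\label{prop-glue}
A graph obtained by gluing two members of $\GG$ belongs to $\GG$.
\end{proposition}

\begin{proof}
Let $K$ be obtained from $G$ and $H$ as above, and let
$U=V(G)\setminus\{u\}$ and $W=V(H)\setminus\{v\}$. The graph $K$ is
$r$-regular, the sets $U$ and $W$ are odd, and $d(U)=r$. Let $X$ be a
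non-empty proper subset of $V(K)$. We must show that $d(X)\ge t$, and
that $d(X)\ge r$ if $X$ is odd. This is clear if $X\subseteq U$ or
$X\subseteq W$, as $\delta(X)$ is then the same in $K$ as in $G$ or
$H$.

Replacing $X$ by its complement changes neither $d(X)$ nor the parity
of $X$, so we may assume that $X\cap W$ is even. We may also assume
that $X\cap U$ is non-empty. The set $W\setminus X$ is odd, and it is
the complement of $X\cup U$. By the submodularity of $d$,
$$d(X)+r\;\ge\;d(X\cap U)+d(W\setminus X)\;\ge\;d(X\cap U)+r\;.$$
Thus $d(X)\ge d(X\cap U)$. Since $X\cap U$ is a non-empty subset of $U$
with the same parity as $X$, both bounds follow.
\end{proof}

A perfect matching of a glued graph may contain several edges of the
cut along which the gluing was done. When this does not happen, it can
be restricted to the two sides:

\begin{observation}
\label{obs-restrict}
Let $X\subset V(K)$, and let $G$ be obtained from $K$ by identifying
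all the vertices outside $X$ and removing loops. If each member of a
$k$-packing of $K$ contains exactly one edge of $\delta(X)$, then the
restrictions of its members to $E(G)$ form a $k$-packing of $G$.
\end{observation}

Besides the Petersen multigraphs defined below, we glue only two kinds
of graphs. The first is $K_{r,r}$, which belongs to $\GG$. The second
is the graph $K_4(a,b,c)$, where $a,b,c$ are positive integers with
$a+b+c=r$. Its vertices are $v,z,x,y$, and its edges have the following
multiplicities:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
edges & $vx$ and $zy$ & $vy$ and $zx$ & $vz$ and $xy$\\
\hline
multiplicity & $a$ & $b$ & $c$\\
\hline
\end{tabular}
\end{center}
Exactly $r$ edges leave each of its odd sets, and $2(r-a)$, $2(r-b)$ or
$2(r-c)$ edges leave each set of size two. Hence $K_4(a,b,c)\in\GG$ if
$a,b,c\le s$. Both $K_{r,r}$ and $K_4(a,b,c)$ are $r$-edge-colorable.

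\subsection{Perfect matchings of the Petersen graph}

The Petersen graph $P$ is cubic and $3$-edge-connected, and it has
exactly six perfect matchings $M_1,\ldots,M_6$. Each edge lies in
exactly two of them, and any two of them share exactly one edge. We
denote the common edge of $M_i$ and $M_j$ by $e_{ij}$. The three pairs
of indices that occur at a vertex partition $\{1,\ldots,6\}$. Given a
vertex $v$, we can therefore number the matchings so that
$\delta(v)=\{e_{12},e_{34},e_{56}\}$.

A {\em Petersen multigraph} is obtained from $P$ by replacing each edge
$e_{ij}$ with a non-empty set $E_{ij}$ of parallel edges. Each of its
perfect matchings consists of copies of the edges of some $M_i$, and we
call $i$ its {\em index}. If a packing has $y_i$ members of index $i$
for each $i$, then it covers exactly $y_i+y_j$ edges of $E_{ij}$, and
so
\begin{equation}
y_i+y_j\le|E_{ij}|\qquad\mbox{for all $i\ne j$.}
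\label{eq-pack}
\end{equation}
Conversely, any non-negative integers $y_1,\ldots,y_6$ satisfying
(\ref{eq-pack}) arise from a packing, and the $y_i+y_j$ edges covered
in each $E_{ij}$ can be chosen arbitrarily.

By a {\em half-integer} we mean one of the numbers
$1/2,3/2,5/2,\ldots$ For half-integers $x_1,\ldots,x_6$ with sum $r$,
let $P(x)$ be the Petersen multigraph with $|E_{ij}|=x_i+x_j$. This
graph is $r$-regular.

\section{Petersen multigraphs}
\label{sect-petersen}

This section determines the size of the smallest blocked sets that
Petersen multigraphs in $\GG$ can have. We begin with their
connectivity; similar statements can be found
in~\cite{bib-mattiolo22,bib-ma23}.

\begin{lemma}
\label{lm-conn}
The graph $P(x)$ belongs to $\GG$ if and only if $x_i+x_j\le s$ for all
$i\ne j$.
\end{lemma}

\begin{proof}
The condition is necessary, as the cut around the two ends of $e_{ij}$
shows. Assume that it holds. Let $X$ be a non-empty proper subset of
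$V(P)$, and let $C$ be the set of edges of $P$ leaving $X$. In $P(x)$,
we have
$$d(X)=\sum_{i=1}^6 x_i\,|M_i\cap C|\;.$$
If $X$ is odd, then each $M_i$ meets $C$, and $d(X)\ge r$.

If $X$ is even, then $|C|$ is even and at least three, so $|C|\ge 4$.
The edges of $C$ correspond to distinct pairs of indices, and four
distinct pairs involve at least four indices. Hence at least four of
the matchings $M_i$ meet $C$, and by parity each of them does so at
least twice. It follows that $d(X)\ge 2(r-x_i-x_j)$ for some $i\ne j$,
and thus $d(X)\ge 2(r-s)\ge t$.
\end{proof}

The next lemma rests on an observation from the same papers: a packing
of $P(x)$ can exceed $x_i$ for at most one index $i$.

\begin{lemma}
\label{lm-blocked}
In $P(x)$, the set $E_{12}\cup E_{34}$ is not covered by any packing.
\end{lemma}

\begin{proof}
Suppose that a packing with $y_i$ members of index $i$ covers this set.
Then $y_1+y_2=x_1+x_2$ and $y_3+y_4=x_3+x_4$. Since the $y_i$ are
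integers and the $x_i$ are not, there are $i\in\{1,2\}$ and
$j\in\{3,4\}$ with $y_i>x_i$ and $y_j>x_j$. This contradicts
(\ref{eq-pack}).
\end{proof}

It remains to choose the weights so that this set is as small as the
connectivity permits.

\begin{theorem}
\label{thm-seed}
If $(t,r)\ne(5,5)$, then some Petersen multigraph in $\GG$ has an
$\ell$-blocked set of size $\ell$.
\end{theorem}

\begin{proof}
Let $p=s/2$ if $s$ is odd, and $p=(s-1)/2$ if $s$ is even. As $s\ge 1$,
both $x_6=p$ and $x_5=s-p$ are half-integers, and $x_5\ge x_6$.

We claim that $\ell\le 4p$. Recall from (\ref{eq-param}) that
$\ell\le s+1$. If $s$ is odd, then $4p=2s\ge s+1$. If $s$ is even and
$s\ge 4$, then $4p=2s-2\ge s+1$. If $s=2$, then $4p=2$, and the claim
can fail only when $\ell=3$. In that case $r=5$ and $t=5$, which is
excluded.

Every integer from $2$ to $4p$ is a sum of four half-integers not
exceeding $p$. So we can choose half-integers $x_1,\ldots,x_4\le p$
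with sum $\ell$. The six weights add up to $\ell+s=r$, and the sum of
any two of them is at most $x_5+x_6=s$. By Lemma~\ref{lm-conn},
$P(x)\in\GG$. Number the matchings so that $e_{12}$ and $e_{34}$ have a
common end. The set $E_{12}\cup E_{34}$ has size $\ell$, and it is
$\ell$-blocked by Lemma~\ref{lm-blocked}.
\end{proof}

The last lemma of this section shows that $\ell$ cannot be lowered in
Theorem~\ref{thm-seed}. It is needed only for
Proposition~\ref{prop-sharp}.

\begin{lemma}
\label{lm-small}
If $G\in\GG$ is a Petersen multigraph, then any $\ell-1$ edges with a
common end are covered by an $(\ell-1)$-packing of $G$.
\end{lemma}

\begin{proof}
By Edmonds' theorem~\cite{bib-edmonds65}, a non-negative vector indexed
by the edges of a graph is a convex combination of perfect matchings if
it sums to one at every vertex and to at least one on the cut around
every odd set. The vector on $P$ with entries $|E_{ij}|/r$ has these
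properties. Hence $|E_{ij}|=x_i+x_j$ for some non-negative reals
$x_1,\ldots,x_6$ with sum $r$. Since all the sums $x_i+x_j$ are
integers, the $x_i$ are either all integers or all half-integers. In
the first case, $G$ is $r$-edge-colorable and we can take the color
classes of the given edges. So assume that $G=P(x)$.

Let $B$ be the given set, and number the matchings so that
$B\subseteq E_{12}\cup E_{34}\cup E_{56}$. By Lemma~\ref{lm-conn}, any
two of these three sets together contain at least $r-s=\ell$ edges. We
may thus assume that neither $E_{34}$ nor $E_{56}$ is contained in $B$.
Then there are non-negative integers $y_1\le x_1+1/2$ and
$y_i\le x_i-1/2$, $2\le i\le 6$, such that $y_i+y_j=|B\cap E_{ij}|$ for
$ij\in\{12,34,56\}$. They satisfy (\ref{eq-pack}), and so they yield an
$(\ell-1)$-packing that covers $B$.
\end{proof}

\section{Glued graphs}
\label{sect-glued}

We now show how to turn a $k$-blocked set into a graph that has no
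$k$-packing at all. Throughout the section, $k\ge 1$ is a fixed
integer.

The descent passes through a more general notion than blocked sets. Let
$v$ be a vertex of a graph $G\in\GG$, and let $O$ and $I$ be disjoint
non-empty subsets of $\delta(v)$. The pair $(O,I)$ is {\em forbidden}
if no $k$-packing of $G$ covers all the edges of $O$ and at least one
edge of $I$. Its {\em type} is $(|O|,|I|)$, and a type is {\em
forbidden} if some graph in $\GG$ has a forbidden pair of that type. A
$k$-blocked set of size $c+1$, where $c\ge 1$, gives a forbidden pair
of type $(c,1)$.

The central step is that forbidden types can be added in the second
coordinate while the first one stays the same.

\begin{lemma}
\label{lm-add}
Let $a,b,c\le s$ be positive integers with $a+b+c=r$. If the types
$(c,i)$ and $(c,j)$ are forbidden, where $i\le a$ and $j\le b$, then
the type $(c,i+j)$ is forbidden.
\end{lemma}

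\begin{proof}
Let $(O_1,I_1)$ be a forbidden pair of type $(c,i)$ at a vertex $v_1$
of $G_1\in\GG$, and let $(O_2,I_2)$ be a forbidden pair of type $(c,j)$
at a vertex $v_2$ of $G_2\in\GG$. Start with $K_4(a,b,c)$. Glue $G_1$
to it through $v_1$ and $x$, in such a way that $O_1$ corresponds to
the $c$ edges $xy$ and $I_1$ corresponds to $i$ of the $a$ edges $vx$.
Then glue $G_2$ through $v_2$ and $y$, in such a way that $O_2$
corresponds to the same $c$ edges and $I_2$ corresponds to $j$ of the
$b$ edges $vy$. By Proposition~\ref{prop-glue}, the resulting graph $G$
belongs to $\GG$.

The vertex set of $G$ consists of $v$, $z$ and the two odd sets
$X=V(G_1)\setminus\{v_1\}$ and $Y=V(G_2)\setminus\{v_2\}$. Let $L$ be
the set of the $c$ edges between $X$ and $Y$; it plays the role of both
$O_1$ and $O_2$. Let $O$ be the set of the $c$ edges between $v$ and
$z$, and let $I=I_1\cup I_2$. Then $(O,I)$ is a pair of type $(c,i+j)$
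at $v$. Suppose that some $k$-packing of $G$ covers $O$ and an edge of
$I$.

Exactly $c$ members of the packing contain an edge of $O$. Such a
member contains no edge between $\{v,z\}$ and $X\cup Y$. Since $X$ is
odd, it must contain an edge of $L$. But these $c$ matchings are
disjoint and $|L|=c$. Consequently, each of them contains exactly one
edge of $L$, together they cover $L$, and no other member of the
packing meets $L$. In particular, each of these $c$ matchings has
exactly one edge in $\delta(X)$ and exactly one in $\delta(Y)$.

Any other member of the packing avoids $O\cup L$. The edges that it
contains in $\delta(X)\cup\delta(Y)$ are therefore its edge at $v$ and
its edge at $z$. As both $X$ and $Y$ are odd, one of these two edges
lies in $\delta(X)$ and the other lies in $\delta(Y)$.

By Observation~\ref{obs-restrict}, the packing restricts to a
$k$-packing of $G_1$ and to a $k$-packing of $G_2$. Since $L$ is
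covered, the first restriction covers $O_1$ and the second covers
$O_2$. Since an edge of $I$ is covered, the first also covers an edge
of $I_1$ or the second also covers an edge of $I_2$. This contradicts
the choice of $G_1$ and $G_2$. Hence $(O,I)$ is forbidden.
\end{proof}

Repeating this operation, we can enlarge $I$ until every $k$-packing
has to meet it.

\begin{lemma}
\label{lm-descent}
Let $1\le c\le\min\{s,k-1\}$. If some graph in $\GG$ has a $k$-blocked
set of size $c+1$, then some graph in $\GG$ has a $k$-blocked set of
size $c$.
\end{lemma}

\begin{proof}
Let $a=\lceil(r-c)/2\rceil$ and $b=\lfloor(r-c)/2\rfloor$. Since
$c\le s$, we have $r-c\ge\ell\ge 2$, and so $b\ge 1$. Since $c\ge 1$,
we have $b\le a\le\lfloor r/2\rfloor\le s$ by (\ref{eq-param}). Thus
Lemma~\ref{lm-add} applies to $a$, $b$ and $c$.

The type $(c,1)$ is forbidden by assumption. Using Lemma~\ref{lm-add}
with $j=1$ and induction on $i$, we see that $(c,i)$ is forbidden for
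all $1\le i\le a$. In particular, $(c,a)$ and $(c,b)$ are forbidden.
One more application of the lemma shows that $(c,r-c)$ is forbidden.

Let $(O,I)$ be a forbidden pair of this type at a vertex $v$. Then
$I=\delta(v)\setminus O$. Every $k$-packing covers $k>c$ edges at $v$,
so it covers an edge of $I$. Hence no $k$-packing covers $O$.
\end{proof}

The descent stops at a single edge, and a known
argument~\cite{bib-ma23} finishes from there. We give the proof for
completeness.

\begin{lemma}
\label{lm-edge}
If some graph in $\GG$ has a $k$-blocked set of size one, then some
graph in $\GG$ has no $k$-packing.
\end{lemma}

\begin{proof}
Let $e$ be an edge at a vertex $v$ of $G\in\GG$ that is covered by no
$k$-packing. Let $\{u_1,\ldots,u_r\}$ and $W=\{w_1,\ldots,w_r\}$ be the
color classes of $K_{r,r}$. For each $i$, glue a copy of $G$ through
$v$ and $u_i$ so that $e$ corresponds to $u_iw_1$. The resulting graph
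$K$ belongs to $\GG$ by Proposition~\ref{prop-glue}.

Removing $W$ from $K$ leaves $r$ odd sets $X_1,\ldots,X_r$, one for
each copy of $G$, with no edges between them. As $|W|=r$, every perfect
matching of $K$ contains exactly one edge of each $\delta(X_i)$. By
Observation~\ref{obs-restrict}, a $k$-packing of $K$ would restrict to
a $k$-packing of each copy of $G$. It would also cover an edge at
$w_1$, and all these edges are copies of $e$. So $K$ has no
$k$-packing.
\end{proof}

Together, the last two lemmas reduce the existence of packings to a
question at one vertex.

\begin{theorem}
\label{thm-local}
For $1\le k\le r-\lceil t/2\rceil+1$, the following statements are
equivalent.
\begin{itemize}
\item[(i)] Every $t$-edge-connected $r$-graph has $k$ pairwise disjoint
perfect matchings.
\item[(ii)] In every $t$-edge-connected $r$-graph, any $k$ edges with a
common end are covered by $k$ pairwise disjoint perfect matchings.
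\end{itemize}
\end{theorem}

\begin{proof}
Clearly, (ii) implies (i). If (ii) fails, then some graph in $\GG$ has
a $k$-blocked set of size $k$. Since $k-1\le s$, we may apply
Lemma~\ref{lm-descent} for $c=k-1,k-2,\ldots,1$ in turn, and we obtain
a $k$-blocked set of size one. By Lemma~\ref{lm-edge}, (i) fails.
\end{proof}

The case $k=2$ and $t=r$ is a reformulation of Thomassen's conjecture
for a given degree.

\begin{corollary}
\label{cor-two}
Let $r\ge 3$. Every $r$-edge-connected $r$-graph has two disjoint
perfect matchings if and only if, in every such graph, any two edges
with a common end lie in two disjoint perfect matchings.
\end{corollary}

We close the section with the limit of our construction. Let $\KK$ be
the smallest class that is closed under gluing and contains all the
$r$-edge-colorable graphs in $\GG$ and all the Petersen multigraphs in
$\GG$. The graph of Theorem~\ref{thm-seed} belongs to $\KK$, and so do
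all the graphs built from it in this section and the next one.

\begin{proposition}
\label{prop-sharp}
Every graph in $\KK$ has $\lceil t/2\rceil-1$ pairwise disjoint perfect
matchings.
\end{proposition}

\begin{proof}
We prove the stronger statement that any $\ell-1$ edges with a common
end are covered by an $(\ell-1)$-packing. This is clear for
$r$-edge-colorable graphs, and it holds for Petersen multigraphs by
Lemma~\ref{lm-small}. Suppose that it holds for $G$ and $H$, and glue
them through $u$ and $v$. By symmetry, the common end of the given
edges is a vertex of $G$. Cover them by an $(\ell-1)$-packing of $G$.
This packing covers $\ell-1$ edges at $u$, and the corresponding edges
at $v$ are covered by an $(\ell-1)$-packing of $H$. Uniting the
matchings that contain corresponding edges gives the required packing
of the glued graph.
\end{proof}

\section{Simple graphs}
\label{sect-simple}

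The graphs obtained so far may have parallel edges and small
vertex-cuts. Both can be removed by the expansion of
Meredith~\cite{bib-meredith73}.

\begin{lemma}
\label{lm-simple}
If some graph in $\GG$ has no $k$-packing, then some simple
$t$-vertex-connected $r$-graph has no $k$-packing.
\end{lemma}

\begin{proof}
Let $G\in\GG$ have no $k$-packing, and glue a copy of $K_{r,r}$ through
every vertex of $G$. The resulting graph $K$ belongs to $\GG$ by
Proposition~\ref{prop-glue}. Each vertex $w$ of $G$ is replaced by a
set $X_w$ that consists of $r$ {\em outer} vertices and $r-1$ {\em
inner} vertices. Each outer vertex of $X_w$ is adjacent to all the
inner ones and is incident with exactly one edge of $G$. In particular,
$K$ is simple.

A perfect matching of $K$ matches the inner vertices of $X_w$ to $r-1$
of its outer vertices, so it contains exactly one edge of
$\delta(X_w)$. Its edges in $E(G)$ thus form a perfect matching of $G$.
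Hence $K$ has no $k$-packing.

Now delete from $K$ a set $Z$ of fewer than $t$ vertices. Since
$|Z|<r$, each $X_w$ keeps an outer vertex. If each $X_w$ also keeps an
inner vertex, then what is left of each $X_w$ is connected. Fewer than
$t$ edges of $G$ are lost, so the remaining graph is connected.

Otherwise, $Z$ is precisely the set of inner vertices of some $X_w$.
The graph obtained from $G$ by deleting $w$ has an odd component, and
this component receives all $r$ edges at $w$. As $G$ is connected,
there is no other component. So the vertices of $K$ outside $X_w$
induce a connected graph, and each outer vertex of $X_w$ has a neighbor
in it. Again, the remaining graph is connected.
\end{proof}

Our main theorem follows. Its case $t=2\ell$ is Conjecture~\ref{conj}.

\begin{theorem}
\label{thm-main}
Let $r\ge t\ge 3$ and $(t,r)\ne(5,5)$. Then there is a simple
$t$-vertex-connected $r$-graph that has no $\lceil t/2\rceil$ pairwise
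disjoint perfect matchings. In particular,
$$m(t,r)\le\lceil t/2\rceil-1\;.$$
\end{theorem}

\begin{proof}
By Theorem~\ref{thm-seed}, statement (ii) of Theorem~\ref{thm-local}
fails for $k=\ell$. Since $\ell\le s+1$ by (\ref{eq-param}), that
theorem applies, and some graph in $\GG$ has no $\ell$-packing.
Lemma~\ref{lm-simple} turns it into a simple $t$-vertex-connected
$r$-graph with no $\ell$-packing.
\end{proof}

\end{document}
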